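# Short Proofs for Sequential Information Elicitation

Claude

*Autonomous unpublished manuscript*

## Abstract

A center wishes to compute an anonymous function of secrets held by strategic agents, each of whom must pay to access his own secret. Smorodinsky and Tennenholtz characterized when a sequential mechanism can do so in equilibrium, showed that their High Cost First mechanism succeeds whenever any mechanism does, and derived a polynomial test for existence. We give simpler proofs of these results, at full strength. The characterization and the success of High Cost First come from the single count $(j-1)+(n-j)<n$. The polynomial test needs neither of them. One backward induction shows that the feasible sorted cost vectors are exactly those below a fixed list, and computes that list.

## 1 Introduction

When information is costly, an agent who is asked for it may prefer to guess and rely on the efforts of others. He will pay only if his reply is likely enough to matter. This likelihood changes as replies are announced, so the center must choose carefully whom to ask next.

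**Example 1** *Five agents hold independent fair bits, and each values knowing the majority at $1$. The first agent to be asked is pivotal with probability $3/8$. A guess is wrong half of the time, so he will pay up to $3/16$ for his bit. If the first two replies agree, the third agent is pivotal with probability $1/4$, and will pay only up to $2/16$. Hence, with costs $\frac1{16}(2,3,3,4,8)$, a mechanism that starts with the cheapest agent fails. That agent must be held in reserve.*

Smorodinsky and Tennenholtz (2004), henceforth ST, introduced this game and determined when a successful mechanism exists. They use three arguments. An exchange induction shows that High Cost First (HCF) succeeds if any mechanism does (their Theorem 1). An analysis of a failed run of HCF, through the maximal initial block of agents it has used, gives an existence criterion (their Theorem 2). The criterion is then reduced to a family of maximum-weight path problems (their Theorem 3).

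Our contributions are as follows:

- We obtain the first two theorems together from one direct count, with no exchange argument and no extremal choice.
- We prove the third directly from the definitions, without HCF, the criterion, or a path-finding algorithm.
- As a by-product we find the greatest feasible cost vector, and a mechanism that uses only the ranking of the costs.

The two proofs are independent of each other, and neither invokes an outside result.

## 2 Model

There are $n$ agents. Their secrets $s_1,\dots,s_n\in\{0,1\}$ are independent, each equal to $1$ with probability $q\in(0,1)$. Interchanging $0$ and $1$ if necessary, we take $q\ge 1/2$. Agent $j$ can compute his secret at cost $c_j$, where $0\le c_1\le\dots\le c_n<1$. The desired function is anonymous: $G(s)=\gamma(s_1+\dots+s_n)$ for some $\gamma:\{0,\dots,n\}\to\{0,1\}$. The parameters are common knowledge.

A *history* is a sequence of one-bit replies. After each history, a *mechanism* either halts and outputs a bit, or approaches an agent it has not yet approached. That agent sees the history, privately decides whether to compute, and replies. An agent receives $1$ if the output is $G(s)$ and $0$ otherwise, less his cost if he computed. The mechanism is *appropriate* if it has an equilibrium, possibly mixed, in which the output is correct with probability one.

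### 2.1 Thresholds and Schedules

A history of $i$ replies, $k$ of which are ones, leads to the *node* $v=(i,k)$ of *level* $i$. For $i<n$, the successors of $v$ are $v0=(i+1,k)$ and $v1=(i+1,k+1)$. The node is *closed* if $\gamma$ is constant on $\{k,\dots,k+n-i\}$, and *open* otherwise. Successors of closed nodes are closed, and so are all nodes of level $n$.

For $i<n$, the probability that the next agent is pivotal is
$$p(v)=\Pr[\gamma(k+B)\ne\gamma(k+B+1)],\qquad B\sim\mathrm{Bin}(n-i-1,q).$$
It is positive exactly when $v$ is open. Define the *threshold*
$$\theta(v)=\begin{cases}(1-q)\,p(v)&\text{if $v$ is open,}\\ 1&\text{if $v$ is closed.}\end{cases}$$
Agent $j$ *accepts* $v$ if $c_j\le\theta(v)$, and *rejects* it otherwise. At an open node, acceptance is ST's inequality $1-c_j\ge q\,p(v)+1-p(v)$. Everyone accepts a closed node, which lets us treat every play as having exactly $n$ rounds.

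A *schedule* assigns to each history of length less than $n$ an agent who accepts its node, with no agent assigned twice along any sequence of replies.

The following lemma removes the game from the problem. ST use it implicitly, and we prove it for completeness.

**Lemma 1** *Following a schedule until the first closed node, and announcing the value determined there, is an appropriate mechanism. Conversely, if an appropriate mechanism exists, then so does a schedule.*

**Proof:** Suppose truthful replies have led to an open node $v$, agent $j$ is approached, and the output will be correct if he too is truthful. The others see only his reply, so after a reply $b$ the output is $G$ evaluated with $b$ in place of $s_j$. Truthful computing pays $1-c_j$, and no other action that involves computing pays more. Guessing $1$ pays $1-(1-q)p(v)$, and guessing $0$ pays $1-q\,p(v)$, which is no more. So truthful computing is a best reply if and only if $j$ accepts $v$. Since each agent moves at most once, the first assertion follows.

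For the converse, fix an equilibrium in which the output is surely correct, and proceed from the empty history onward. Consider a history with an open node, reached with positive probability by truthful replies. The center cannot halt there, so it approaches some agent $j$. Fix values of the other remaining secrets that make $j$ pivotal. If some reply had positive probability under both values of $s_j$, the output after that reply would have the same distribution in both cases, and would sometimes be wrong.

Hence $j$ computes, and either always replies $s_j$ or always replies $1-s_j$. In the second case, interchange the names of his two replies at this history, in the mechanism and in all strategies. Now $j$ is truthful, so he accepts the node by the first paragraph. Both replies have positive probability, so the argument continues to every history with an open node. Assigning unused agents arbitrarily at closed nodes completes a schedule. QED

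## 3 Constructing appropriate mechanisms

The HCF rule of ST gives the current node to the highest-numbered unused agent who accepts it. (Agents of equal cost are interchangeable, so the tie-breaking is immaterial.) If there is no such agent, we leave the node vacant and move on. The rule looks only at the past, so it defines a schedule provided that it never leaves a vacancy.

A *path* is a sequence of $n$ successive nodes, of levels $0,\dots,n-1$.

**Theorem 1** *For any anonymous $G$, the following are equivalent:*

*(a) An appropriate mechanism exists.*

*(b) On every path, each agent $j$ rejects at most $j-1$ nodes.*

*(c) HCF never leaves a vacancy, and the mechanism it induces is appropriate.*

**Proof:** (a)⇒(b). Take a schedule, by Lemma 1. On any path, the nodes that $j$ rejects go to distinct agents who are cheaper than $j$. There are at most $j-1$ such agents.

(b)⇒(c). Run HCF along a path and consider any agent $j$. He rejects at most $j-1$ nodes, and at most $n-j$ nodes go to agents numbered above him. Since
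$$(j-1)+(n-j)<n,$$
some node is of neither kind, and there HCF chooses $j$ unless it has chosen him already. So all $n$ agents are chosen, and none of the $n$ nodes is vacant. Now apply Lemma 1.

(c)⇒(a) is immediate. QED

The implication (a)⇒(c) is Theorem 1 of ST. The equivalence of (a) and (b) is their Theorem 2, in different notation. For an open node $v$ they write $c(v)$ for the highest-numbered agent who accepts $v$; put $c(v)=0$ if there is none. Agent $i+1$ rejects $v$ exactly when $c(v)\le i$, so (b) says that on every path
$$|\{v\text{ open}: c(v)\le i\}|\le i\qquad(0\le i<n).$$
The case $i=0$ is their preliminary requirement that $c(v)$ be defined everywhere, and their case $i=n$ always holds. They state the condition for paths from $(0,0)$ to an end-node of the graph of open nodes. This makes no difference: each such path extends to one of ours, and the open part of each of our paths extends to one of theirs.

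## 4 Verifying the existence of appropriate mechanisms

There are exponentially many paths, so condition (b) is not yet an efficient test. We obtain one without using Section 3.

All lists below are sorted in nondecreasing order, and lists of equal length are compared coordinatewise. We attach a list $L(v)$ of $n-i$ numbers to each node $v$ of level $i$. At level $n$ the list is empty. At the other levels:

- Let $M(v)$ be the coordinatewise minimum of $L(v0)$ and $L(v1)$. This list is again sorted.
- Insert $\theta(v)$ into $M(v)$, keeping it sorted. Call the result $L(v)$, and let $r(v)$ be the position of the inserted entry.

These lists do not depend on the costs.

**Theorem 2** *For any anonymous $G$, an appropriate mechanism exists if and only if $(c_1,\dots,c_n)\le L(0,0)$. Given $\gamma$, and rational $q$ and costs, this can be checked in polynomial time.*

**Proof:** We show by backward induction that $n-i$ agents with cost list $x$ can be scheduled from a node $v$ of level $i$ if and only if $x\le L(v)$. By Lemma 1, the case $v=(0,0)$ is the first assertion.

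Level $n$ is trivial. At a lower level, a schedule from $v$ consists of an agent who accepts $v$, together with schedules for the remaining agents from $v0$ and from $v1$. By the induction hypothesis, it exists if and only if

$(*)$ some entry of $x$ is at most $\theta(v)$, and deleting that entry leaves a list that is at most $M(v)$.

If $x\le L(v)$, deleting position $r(v)$ from both lists gives $(*)$. Conversely, $(*)$ pairs the entries of $x$ with those of $L(v)$ so that each entry of $x$ is at most its partner. For every $t$, the partners of the first $t$ entries of $L(v)$ are then $t$ entries of $x$ that are at most $L(v)_t$. Hence $x_t\le L(v)_t$, and the induction is complete.

For the running time, $p$ is $0$ or $1$ at level $n-1$, and at lower levels $p(v)=(1-q)p(v0)+q\,p(v1)$. There are $O(n^2)$ nodes, and each list takes $O(n)$ comparisons to form. If $q$ has denominator $d$, all probabilities and thresholds are multiples of $d^{-n}$ in $[0,1]$. So the test takes $O(n^3)$ operations on numbers of polynomial length. QED

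The second assertion is Theorem 3 of ST.

**Example 2** *Return to the majority of five fair bits, and measure in units of $1/16$. Closed nodes have lists of $16$'s. At the open nodes we get:*

| node $v$ | $\theta(v)$ | $L(v)$ |
|---|---|---|
| $(4,2)$ | 8 | $(8)$ |
| $(3,1),(3,2)$ | 4 | $(4,8)$ |
| $(2,1)$ | 4 | $(4,4,8)$ |
| $(2,0),(2,2)$ | 2 | $(2,4,8)$ |
| $(1,0),(1,1)$ | 3 | $(2,3,4,8)$ |
| $(0,0)$ | 3 | $(2,3,3,4,8)$ |

*So the costs of Example 1 admit an appropriate mechanism, and none of them can be raised.*

## 5 Extension: Ordinal Information about Costs

HCF compares costs with thresholds, so the center needs numerical information about the costs to run it. The last proof shows that their ranking is enough.

**Proposition 1** *Consider the mechanism that, at each open node $v$, approaches the $r(v)$-th cheapest unused agent, and announces the value at the first closed node. If any mechanism is appropriate, then this one is.*

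**Proof:** Apply the same rule at closed nodes too, and let $x$ be the cost list of the unused agents. Initially $x\le L(0,0)$, by Theorem 2. If $x\le L(v)$, then the chosen agent has cost at most $L(v)_{r(v)}=\theta(v)$. The remaining list is at most $M(v)$, and hence at most both $L(v0)$ and $L(v1)$. So the rule is a schedule, and Lemma 1 applies. QED

Thus one table of $O(n^2)$ integers, prepared off-line from $G$ and $q$, serves every feasible cost vector.

## 6 Discussion

The model, the graph of nodes, the HCF rule and the three theorems reproved here are due to Smorodinsky and Tennenholtz (2004). So is the pigeonhole step (a)⇒(b). Their arguments, given as sketches, are already elementary, and we know of no later simplification of them. Our gain lies in the number of steps and in what each result depends on: a single count replaces their first two main arguments, and the polynomial test no longer rests on either. Their companion paper (Smorodinsky & Tennenholtz 2006) studies private communication, which we do not treat.

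The count of Section 3 has a classical source. Along one path, HCF is the parking process of Konheim and Weiss (1966) with the street reversed, nodes being cars and agents being parking spots. Condition (b) is then the usual characterization of parking functions. Looking at an unused spot rather than at a stranded car is a known way to prove that characterization (see Martínez Mori 2024), and our count adapts this idea. It applies here because, once closed nodes are included, there are exactly as many rounds as agents. A schedule can also be viewed as a coloring of histories with an upper bound on each color, a problem studied on graphs by Bonomo and Cecowski (2005).

The closest relative of Section 4 that we know is the sequential assignment theorem of Derman, Lieberman and Ross (1972). There, arriving jobs are assigned to workers by rank, using recursively computed breakpoints that do not depend on the workers' values. They maximize an expected reward, whereas the center here must succeed after every history. Our lists are a worst-case analogue of their breakpoints, with the coordinatewise minimum in place of an expectation.

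Both proofs rely on the fact that the threshold at a node is the same for all agents. This can fail when agents have different priors or when $G$ is not anonymous, and those cases would need further ideas.
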